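# An elementary proof of the Da Prato–Lunardi regularity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Da Prato and Lunardi proved maximal $W^{2,2}$ regularity for the Kolmogorov equation of a convex gradient system in a Hilbert space. We give a short proof that uses no elliptic regularity theory, stochastic equations or semigroups. We approximate the potential from below by convex functions with bounded gradient. For such potentials, linear algebra and the Cauchy–Schwarz inequality produce approximate solutions that are polynomials. One weak limit finishes the proof. The Sobolev assumption on the potential turns out to be unnecessary.

## 1. The theorem

Let $H$ be a separable Hilbert space with norm $|\cdot|$. Let $\mu$ be a centered Gaussian measure on $H$ with injective trace-class covariance $Q$. Fix an orthonormal basis with $Qe_k=\lambda_ke_k$. Write $x_k=\langle x,e_k\rangle$, and let $D_k$ be the derivative in the direction $e_k$. The norm of $L^2(m)$ or $L^2(m;H)$ is denoted by $\|\cdot\|_m$.

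We assume throughout:

> **(H)** $U:H\to\mathbb R\cup\{+\infty\}$ is convex, lower semicontinuous and bounded below, and $\mu(U<\infty)>0$.

Put $\nu=e^{-2U}\mu$. We omit the normalizing constant, since it cancels from every statement below.

Let $\mathcal FC_b^r$ be the space of functions $\phi(x_1,\dots,x_n)$ with $n\in\mathbb N$ and $\phi\in C_b^r(\mathbb R^n)$. As in [DL1], the spaces
$$W^{1,2}(H,\nu),\qquad W^{1,2}_{-1/2}(H,\nu),\qquad W^{2,2}(H,\nu)$$
are the domains of the closures in $L^2(\nu)$ of $D$, $Q^{-1/2}D$ and $(D,D^2)$, respectively. The first two operators are initially defined on $\mathcal FC_b^1$ and the third on $\mathcal FC_b^2$. Hessians carry the Hilbert–Schmidt norm. The standard check of closability is in the Appendix.

Given $\lambda>0$ and $f\in L^2(\nu)$, a *weak solution* of
$$\lambda u-\tfrac12\operatorname{Tr}D^2u+\langle\tfrac12Q^{-1}x+DU,Du\rangle=f$$
is a function $u\in W^{1,2}(H,\nu)$ such that
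$$\int\big(\lambda u\varphi+\tfrac12\langle Du,D\varphi\rangle\big)\,d\nu=\int f\varphi\,d\nu\qquad\text{for all }\varphi\in\mathcal FC_b^1.\tag{1}$$
By density, (1) then holds for all $\varphi\in W^{1,2}(H,\nu)$. Testing with the difference of two solutions shows that there is at most one.

For a measure $m$, set
$$N_{\lambda,m}(v)^2=\int\Big(\lambda^2v^2+\lambda|Dv|^2+\tfrac14\operatorname{Tr}[(D^2v)^2]+\tfrac14|Q^{-1/2}Dv|^2\Big)\,dm .$$
The space $X=W^{2,2}(H,\nu)\cap W^{1,2}_{-1/2}(H,\nu)$ is a Hilbert space under the norm $N_{\lambda,\nu}$.

**Theorem.** *Assume* (H). *For every $\lambda>0$ and $f\in L^2(\nu)$, the weak solution $u$ exists, belongs to $W^{2,2}(H,\nu)\cap W^{1,2}_{-1/2}(H,\nu)$, and satisfies*
$$N_{\lambda,\nu}(u)\le\|f\|_\nu.\tag{2}$$

In particular,
$$\|u\|_\nu^2\le\frac{\|f\|_\nu^2}{\lambda^2},\qquad \|Du\|_\nu^2\le\frac{2\|f\|_\nu^2}{\lambda},\qquad \int\Big(\tfrac12\operatorname{Tr}[(D^2u)^2]+|Q^{-1/2}Du|^2\Big)d\nu\le4\|f\|_\nu^2.\tag{3}$$

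### Previous results

The main theorem of Da Prato and Lunardi [DL1, Theorem 3.9] states that $u\in X$ and that (3) holds. It assumes in addition that $U$ belongs to the Malliavin–Sobolev space $W^{1,2}_{1/2}(H,\mu)$, so that in particular $U<\infty$ almost everywhere.

The a priori estimate for smooth functions is an integration by parts. The difficulty is to construct enough smooth approximate solutions to transfer it to $u$. For this, [DL1] uses:

- three nested approximations of $U$: Moreau–Yosida regularization, projection to $\mathbb R^n$, and mollification;
- the Schauder theory for unbounded coefficients of Lunardi and Vespri [LV], applied twice to obtain $C_b^3$ solutions;
- a dimension-free uniform gradient bound, derived from a stochastic differential equation;
- Phelps's theorem on almost everywhere differentiability of Lipschitz maps in infinite dimensions.

I know of no simpler proof in the literature. The extension to convex domains in [DL2] builds on [DL1]. The Wiener space analogue of Cappa and Ferrari [CF] follows the same route, with Bernstein's method in place of the stochastic equation. Eisenhuth and Grothaus [EG] allow unbounded diffusion coefficients. They prove a priori estimates for cylindrical functions, and use a Neumann series to prove a dense range result when the gradient of the potential is bounded and small.

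### What is new

The contribution is a proof that needs none of the four items above. Moreau–Yosida approximants have *Lipschitz* gradients. We use minorants with *bounded* gradients instead. Their drifts are bounded perturbations of the Ornstein–Uhlenbeck drift, and the Ornstein–Uhlenbeck equation can be solved exactly in polynomials. The gradient bounds may blow up along the approximation, but they never enter the estimate.

Apart from basic measure theory and Hilbert space theory, we use two textbook facts:

- **(F1)** The space $\mathcal P$ of polynomials in finitely many of the $x_k$ is dense in $L^2(\mu)$. This is the completeness of the Hermite polynomials [DZ, §9.1].
- **(F2)** A proper, convex, lower semicontinuous function on $H$ is the supremum of its continuous affine minorants. This follows from the Hahn–Banach theorem [ET, Chapter I].

As by-products, the Sobolev assumption on $U$ disappears, $U$ may be infinite on a set of positive measure, and (3) improves to (2).

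The individual tools are classical. Lemma 1 is the integrated Bochner identity; see [BE], and [DL1] for the present setting. Lemma 2 is a perturbation argument of Kato–Rellich type, related to the one in [EG]. The idea of approximating $U$ from below, and the Cauchy–Schwarz estimate for the resulting change of measure, come from [DL1]. Each of these steps is proved here.

## 2. Proof of the theorem

Call $W:H\to\mathbb R$ *regular* if it is convex, $C^2$ and bounded below, and $DW$ and $D^2W$ are bounded. For regular $W$ define
$$m=e^{-2W}\mu,\qquad \delta_k\psi=-D_k\psi+\Big(\frac{x_k}{\lambda_k}+2D_kW\Big)\psi,\qquad K_Wv=-\frac12\sum_k\delta_kD_kv\quad(v\in\mathcal P).$$
The sum is finite.

**Lemma 1.** *Let $W$ be regular, $\lambda>0$ and $v\in\mathcal P$. Then*
$$\int\varphi\,K_Wv\,dm=-\frac12\int\langle Dv,D\varphi\rangle\,dm\qquad(\varphi\in\mathcal P\cup\mathcal FC_b^1),\tag{4}$$
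$$N_{\lambda,m}(v)\le\|(\lambda-K_W)v\|_m.\tag{5}$$

*Proof.* Integration by parts in the single variable $x_k$ gives
$$\int \psi\,D_k\varphi\,dm=\int\varphi\,\delta_k\psi\,dm$$
for $C^1$ functions that, together with their gradients, grow at most polynomially. This proves (4).

The product rule gives $D_h\delta_k=\delta_kD_h+c_{hk}$, where $c_{hk}=\lambda_k^{-1}\mathbf 1_{\{h=k\}}+2D_{hk}W$. Hence
$$
\begin{aligned}
4\|K_Wv\|_m^2&=\sum_{h,k}\int D_hv\;D_h\delta_kD_kv\,dm\\
&=\sum_{h,k}\int D_hv\,\big(\delta_kD_{hk}v+c_{hk}D_kv\big)\,dm\\
&=\sum_{h,k}\int\big((D_{hk}v)^2+c_{hk}D_hv\,D_kv\big)\,dm .
\end{aligned}
$$
By (4), $\|(\lambda-K_W)v\|_m^2=\lambda^2\|v\|_m^2+\lambda\|Dv\|_m^2+\|K_Wv\|_m^2$. Therefore
$$\|(\lambda-K_W)v\|_m^2=N_{\lambda,m}(v)^2+\frac12\int\langle D^2W\,Dv,Dv\rangle\,dm.\tag{6}$$
The last term is nonnegative because $W$ is convex. ∎

**Lemma 2.** *If $W$ is regular and $\lambda>0$, then $(\lambda-K_W)\mathcal P$ is dense in $L^2(m)$.*

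*Proof.* We use the following observation twice.

> $(*)$ Let $S,T$ be linear maps from $\mathcal P$ to a Hilbert space. Suppose that $\|Sv-Tv\|\le\theta\|Sv\|$ for all $v$, with $\theta<1$. If $S\mathcal P$ is dense, so is $T\mathcal P$.

Indeed, if $g\perp T\mathcal P$, then $|\langle g,Sv\rangle|\le\theta\|g\|\,\|Sv\|$. Letting $Sv\to g$ gives $g=0$.

Put $M=\sup|DW|$ and fix $\Lambda>\max(\lambda,M^2)$. The Ornstein–Uhlenbeck operator
$$K_0=\frac12\sum_k\big(D_{kk}-\lambda_k^{-1}x_kD_k\big)$$
preserves the finite-dimensional space of polynomials of degree at most $n$ in $x_1,\dots,x_n$. By (5) with $W=0$, the map $\Lambda-K_0$ is injective on this space, and hence surjective. Thus $(\Lambda-K_0)\mathcal P=\mathcal P$, which is dense in $L^2(\mu)$ by (F1).

Again by (5) with $W=0$,
$$\|(K_0-K_W)v\|_\mu=\|\langle DW,Dv\rangle\|_\mu\le\frac{M}{\sqrt\Lambda}\,\|(\Lambda-K_0)v\|_\mu .$$
By $(*)$, $(\Lambda-K_W)\mathcal P$ is dense in $L^2(\mu)$. Since $e^{-2W}$ is bounded, $L^2(\mu)$ embeds continuously and densely in $L^2(m)$. So $(\Lambda-K_W)\mathcal P$ is also dense in $L^2(m)$.

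Finally, (5) gives
$$\|(\Lambda-\lambda)v\|_m\le\Big(1-\frac\lambda\Lambda\Big)\|(\Lambda-K_W)v\|_m .$$
Apply $(*)$ with $S=\Lambda-K_W$ and $T=\lambda-K_W$. ∎

**Lemma 3.** *There are regular functions $U_j$ such that $\inf U-1\le U_j\le U$ and $U_j\to U$ pointwise.*

*Proof.* As $\ell$ ranges over the continuous affine minorants of $U$, the open sets $\{(x,t):t<\ell(x)\}$ cover $\{(x,t):t<U(x)\}$, by (F2). Since $H\times\mathbb R$ is a separable metric space, countably many of them suffice. Thus $U=\sup_{i\ge1}\ell_i$, and we may take $\ell_1\equiv\inf U$. Set
$$U_j=\frac1j\log\Big(\frac1j\sum_{i=1}^je^{j\ell_i}\Big).$$
Then
$$\max_{i\le j}\ell_i-\frac{\log j}{j}\le U_j\le\max_{i\le j}\ell_i,$$
which gives the bounds and the convergence.

Give the constant vectors $D\ell_1,\dots,D\ell_j$ probabilities proportional to $e^{j\ell_i(x)}$. Then $DU_j(x)$ is their mean and $D^2U_j(x)$ is $j$ times their covariance. Both are bounded in $x$, and the latter is nonnegative. So $U_j$ is regular. ∎

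**Proof of the Theorem.** Let $\nu_j=e^{-2U_j}\mu$. Then $\nu_j\ge\nu$, and $(\nu_j-\nu)(H)\to0$ by dominated convergence. The functions $f_j=f\,e^{-2(U-U_j)}$ satisfy
$$f_j\,\nu_j=f\,\nu,\qquad \|f_j\|_{\nu_j}\le\|f\|_\nu .$$
By Lemma 2, choose $v_j\in\mathcal P$ with $\|(\lambda-K_{U_j})v_j-f_j\|_{\nu_j}\le1/j$. By (5),
$$N_{\lambda,\nu}(v_j)\le N_{\lambda,\nu_j}(v_j)\le\|f\|_\nu+1/j.\tag{7}$$

Polynomials belong to $X$. To see this, multiply a polynomial in $x_1,\dots,x_n$ by $\chi(x_1/R,\dots,x_n/R)$, where $\chi\in C_c^\infty(\mathbb R^n)$ equals $1$ near $0$. As $R\to\infty$, the products and their derivatives converge in $L^2(\nu)$, because $\nu$ has moments of all orders.

By (7), a subsequence of $(v_j)$ therefore converges weakly in $X$ to some $u$ satisfying (2). It remains to verify (1).

Fix $\varphi\in\mathcal FC_b^1$ and put $F_j=\lambda v_j\varphi+\frac12\langle Dv_j,D\varphi\rangle$. By (4),
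$$\Big|\int F_j\,d\nu_j-\int f\varphi\,d\nu\Big|=\Big|\int\big((\lambda-K_{U_j})v_j-f_j\big)\varphi\,d\nu_j\Big|\le\frac{\|\varphi\|_{\nu_j}}{j}\to0 .$$
By (7), the norms $\|F_j\|_{\nu_j}$ are bounded. Since $0\le\nu_j-\nu\le\nu_j$,
$$\Big|\int F_j\,d(\nu_j-\nu)\Big|\le\|F_j\|_{\nu_j}\,\big((\nu_j-\nu)(H)\big)^{1/2}\to0 .$$
Hence $\int F_j\,d\nu\to\int f\varphi\,d\nu$. Along the weakly convergent subsequence, $\int F_j\,d\nu$ also tends to the left side of (1). So $u$ is the weak solution. ∎

**Remarks.** By (6), equality holds in (2) when $U=0$ and $f\in\mathcal P$.

Hypothesis (H) is preserved if we set $U=+\infty$ outside a closed convex set $C$ with $\nu(C)>0$. For lower semicontinuous potentials, the Theorem therefore also contains the Sobolev estimates for the Neumann problem on $C$ proved in [DL2]. It makes no statement about boundary traces.

## 3. A complement: the estimate involving $D^2U$

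This section is not needed for the Theorem. A separate result, [DL1, Theorem 3.11], states that $\int\langle D^2U\,Du,Du\rangle\,d\nu\le4\|f\|_\nu^2$ when $U\in C^2(H)$. Our argument gives this too, with a different choice of minorants.

**Proposition.** *If $U\in C^2(H)$ is convex and bounded below, then the weak solution satisfies*
$$N_{\lambda,\nu}(u)^2+\frac12\int\langle D^2U\,Du,Du\rangle\,d\nu\le\|f\|_\nu^2 .$$

*Proof.* We first extend Lemmas 1 and 2. Let $W$ be convex, $M$-Lipschitz, bounded below, and $C^2$ on an open set $O$. By Rademacher's theorem in $\mathbb R^n$ and Fubini's theorem, the derivatives $D_kW$ exist $\mu$-a.e. and satisfy $\sum_k(D_kW)^2\le M^2$. So $K_W$ is defined on $\mathcal P$.

Let $v$ and $\varphi$ depend only on $x_1,\dots,x_n$, and let $W^\varepsilon$ be a standard mollification of $W$ in these $n$ variables. The proof of Lemma 1 differentiates only in these variables, so (4) and (6) hold for $W^\varepsilon$. As $\varepsilon\to0$, for $h,k\le n$:

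- $W^\varepsilon\to W$ uniformly;
- $D_kW^\varepsilon\to D_kW$ boundedly and $\mu$-a.e.;
- $D_{hk}W^\varepsilon\to D_{hk}W$ pointwise on $O$.

Dominated convergence gives (4) for $W$. Since $W^\varepsilon$ is convex, Fatou's lemma applies to the last term of (6) and gives
$$N_{\lambda,m}(v)^2+\frac12\int_O\langle D^2W\,Dv,Dv\rangle\,dm\le\|(\lambda-K_W)v\|_m^2.\tag{8}$$
In particular (5) holds, and the proof of Lemma 2 applies to $W$ unchanged.

Now take $U_j(x)=\inf_y\{U(y)+j|x-y|\}$. This function is convex and $j$-Lipschitz, and $\inf U\le U_j\le U$. Since $U(y)\ge U(x)-|DU(x)|\,|x-y|$, we have $U_j=U$ on the open set $O_j=\{|DU|<j\}$. These sets increase to $H$.

Run the proof of the Theorem with these $U_j$. For $j\ge i$, (8) gives
$$N_{\lambda,\nu}(v_j)^2+\tfrac12q_i(Dv_j)\le\big(\|f\|_\nu+1/j\big)^2,\qquad\text{where } q_i(G)=\int_{O_i}\langle D^2U\,G,G\rangle\,d\nu .$$
The functional $q_i:L^2(\nu;H)\to[0,\infty]$ is convex, and it is lower semicontinuous by Fatou's lemma. Hence it is weakly lower semicontinuous. Let $j\to\infty$ along the weakly convergent subsequence, and then let $i\to\infty$. ∎

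## Appendix: the Sobolev spaces are well defined

This is the usual argument along lines; compare [AR]. Suppose that $\varphi_j\in\mathcal FC_b^1$, $\varphi_j\to0$ and $D_k\varphi_j\to g$ in $L^2(\nu)$. We show that $g=0$.

The measure $\mu$ is the product of its marginals on $\mathbb Re_k$ and $e_k^\perp$. By Fubini's theorem, after passing to a subsequence, both convergences hold on almost every line $y+\mathbb Re_k$, in $L^2$ with weight
$$\exp\big(-2U(y+te_k)-t^2/(2\lambda_k)\big).$$
By convexity, the set where this weight is positive is an interval, and the weight is continuous on its interior $I$. Thus both convergences hold in $L^2_{\rm loc}(I)$. Taking distributional derivatives gives $g=0$ a.e. on $I$. Hence $g=0$ $\nu$-a.e.

Applied to each coordinate, this shows that $D$ and $Q^{-1/2}D$ are well defined on $\nu$-equivalence classes and closable. Applying it once more, to $D_h\varphi_j$, gives the same for $(D,D^2)$.
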